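\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\ADV}{\mathit{ADV}}

\begin{document}
\title{An Explicit Potential for Memoryless Weighted $k$-server Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the weighted $k$-server problem, each server pays its own weight per unit of distance. Chiplunkar and Vishwanathan showed that on uniform metric spaces, the optimal competitive ratio of randomized memoryless algorithms is exactly $\alpha_k$, where $\alpha_1=1$ and $\alpha_k=\alpha_{k-1}^2+3\alpha_{k-1}+1$. Their proof studies a potential function that is known only as the solution of a linear system with $2^k$ unknowns.

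We give a short, self-contained proof of both the upper and the lower bound, using a potential in closed form. Each server has a height, each server whose position differs from the adversary's is discarded with a certain probability, and the potential is the expected maximum height of those that remain. The analysis needs one telescoping identity for Sylvester's sequence, one exchange argument, and the AM--GM inequality.
\end{abstract}

\section{Introduction}

In the $k$-server problem \cite{MMS90}, requests arrive one at a time at points of a metric space, and an online algorithm must bring one of its $k$ servers to each of them. In the weighted version, studied by Fiat and Ricklin \cite{FR94}, server $i$ has a weight $\beta_i>0$ and pays $\beta_i$ per unit of distance. We consider uniform spaces, where distinct points are at distance $1$. Here the deterministic competitive ratio is doubly exponential in $k$ \cite{FR94,BEK17}, while randomized algorithms with memory achieve $\exp(O(k^2))$ against oblivious adversaries \cite{BMC25}. Competitive algorithms for arbitrary spaces have been announced only recently \cite{Bie26,Celli26}.

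On a uniform space, a \emph{randomized memoryless} algorithm is a probability distribution $p=(p_1,\ldots,p_k)$, which may depend on the weights. If one of its servers covers the request, the algorithm does nothing. Otherwise it sends server $j$ with probability $p_j$. It is compared with an \emph{online adaptive adversary} \cite{BBKTW94}, who sees the algorithm's past moves, chooses the next request, and serves it with its own servers before the algorithm does. The algorithm is \emph{$\rho$-competitive} if the two costs satisfy $\E[\ALG]\leq\rho\,\E[\ADV]+b$ for every such adversary, with $b$ independent of the adversary and of the number of requests.

Chrobak and Sgall \cite{CS04} showed that the best memoryless ratio for two servers is $5$. Chiplunkar and Vishwanathan \cite{CV13,CV20} found the answer for all $k$. With $\alpha_1=1$ and $\alpha_k=\alpha_{k-1}^2+3\alpha_{k-1}+1$, their result consists of the following two theorems.

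\begin{theorem}\label{thm_ub}
For every $k$ and all weights $\beta_1,\ldots,\beta_k>0$, some randomized memoryless algorithm is $\alpha_k$-competitive on every uniform space against online adaptive adversaries.
\end{theorem}

\begin{theorem}\label{thm_lb}
For every $k$ and $0<\rho<\alpha_k$, there are weights for which no randomized memoryless algorithm is $\rho$-competitive against online adaptive adversaries, on any uniform space with at least $2k+1$ points.
\end{theorem}

The proof in \cite{CV13} defines the potential by a system of $2^k$ linear equations. An induction along the Gauss--Seidel iterates of a related system, together with a symmetry property and a monotonicity property in $p$, puts the scaled increments of the potential in order. This yields supermodularity, and then bounds on the increments. The lower bound comes from a limit of the same system. Christou, Fotakis and Koumoutsos \cite{CFK20} have an explicit potential for the generalized $k$-server problem with equal weights, where the state reduces to a single integer. For unequal probabilities, they rely on the monotonicity result of Chiplunkar and Vishwanathan. We know of no earlier proof of Theorems \ref{thm_ub} and \ref{thm_lb} that avoids the linear system.

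We avoid it by observing that the potential does not have to solve any equations exactly. The expected maximum in (\ref{eqn_phi}) below satisfies the required inequalities, and its scaled increments are averages of monomials, which can be bounded on sight. The potential and the choice of its parameters are the new ingredients. From \cite{CV13} we keep the state space, the adversary, and the plan of the lower bound, which first separates the probabilities and then reuses the potential. Lemma \ref{lem_identity} is the recurrence for their constants $C_S$ in another notation. Lemma \ref{lem_feasible} uses the standard exchange condition for optimizing a separable function over a base polytope, an idea found in the work of Fujishige \cite{Fuj80}. Everything we use is proved below.

\section{Preliminaries and Techniques}

Write $[k]=\{1,\ldots,k\}$. For a vector $u$ and a set $A\subseteq[k]$, let $u^A=\prod_{l\in A}u_l$, with $u^\emptyset=1$. Both players start from the same configuration of $k$ distinct points.

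\subsection{Potential functions}\label{sec_potential}

Let $s_j$ and $a_j$ be the positions of server $j$ of the algorithm and of the adversary. The \emph{state} is the set $D=\{j: s_j\neq a_j\}$, which is initially empty. When the adversary moves server $j$, only the membership of $j$ in $D$ can change.

Suppose that the adversary has served a request with server $i$, and that the algorithm does not cover the request. Then $i\in D$, and the algorithm's move has one of three effects.
\begin{enumerate}
\item If it sends server $i$, the state becomes $D\setminus\{i\}$.
\item If it sends a server $j\notin D$, the state becomes $D\cup\{j\}$.
\item If it sends a server $j\in D\setminus\{i\}$, the state stays $D$, unless $a_j=a_i$, in which case it becomes $D\setminus\{j\}$.
\end{enumerate}
Let $p_j=q_j/Q$, where $q_1,\ldots,q_k>0$ and $Q=\sum_jq_j$. Let $\Phi$ be a set function that is nondecreasing under inclusion, and define
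\begin{equation}\label{eqn_drift}
\I_j(A)=q_j\bigl(\Phi(A)-\Phi(A\setminus\{j\})\bigr),\qquad
\delta(D,i)=\I_i(D)-\sum_{j\notin D}\I_j(D\cup\{j\}).
\end{equation}
By the three cases above, the algorithm's move lowers $\Phi$ by at least $\delta(D,i)/Q$ in expectation. Equality holds if $a_1,\ldots,a_k$ are distinct.

\subsection{Sylvester's sequence}

Sylvester's sequence $2,3,7,43,\ldots$ is given by $c_1=2$ and $c_j=1+c_1\cdots c_{j-1}$. Put
\[\sigma_j=1/c_j,\qquad N=c_1\cdots c_k.\]
The products $N_j=c_1\cdots c_j$ satisfy $N_1=2$ and $N_j=N_{j-1}(N_{j-1}+1)$, and so do the numbers $\alpha_j+1$. Hence $N=\alpha_k+1$.

\begin{lemma}\label{lem_identity}
For every $D\subseteq[k]$,
\[\sigma^D=\frac1N+\sum_{j\notin D}\sigma_j\,\sigma^{\{l\in D:\ l>j\}}.\]
In particular, $D=\emptyset$ gives $\sum_{j=1}^k\sigma_j=\alpha_k/N$.
\end{lemma}

\begin{proof}
Let $T_j=\sigma^{D\cup[j]}$, so that $T_0=\sigma^D$ and $T_k=1/N$. If $j\in D$, then $T_{j-1}=T_j$. If $j\notin D$, then
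\[T_{j-1}-T_j=(1-\sigma_j)\,\sigma^{[j-1]}\,\sigma^{\{l\in D:\ l>j\}}=\sigma_j\,\sigma^{\{l\in D:\ l>j\}},\]
because $\sigma^{[j-1]}=1/(c_j-1)$. Sum over $j$.
\end{proof}

\section{Proof of the Upper Bound}

\subsection{Defining the Potential}

Give each server $l$ a \emph{height} $y_l>0$ and a number $u_l\in(0,1)$. For $A\subseteq[k]$ and $z\geq0$, let $A_z=\{l\in A:y_l>z\}$. Define
\begin{equation}\label{eqn_phi}
\Phi(A)=\int_0^\infty\bigl(1-u^{A_z}\bigr)\,dz,\qquad q_j=\frac{u_j}{(1-u_j)\,y_j}.
\end{equation}
If each $l\in A$ is discarded independently with probability $u_l$, then $\Phi(A)$ is the expected maximum height of the remaining servers, counted as $0$ when none remains. Note that $\Phi\geq0$ and $\Phi(\emptyset)=0$.

\begin{lemma}[Increments]\label{lem_increments}
Let $j\in A\subseteq[k]$. Then
\begin{equation}\label{eqn_lipschitz}
0\leq\Phi(A)-\Phi(A\setminus\{j\})\leq(1-u_j)y_j=\Phi(\{j\}),
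\end{equation}
and
\begin{equation}\label{eqn_average}
u^A\ \leq\ \I_j(A)=\frac1{y_j}\int_0^{y_j}u^{A_z}\,dz\ \leq\ u^{\{l\in A:\ y_l\geq y_j\}}.
\end{equation}
\end{lemma}

\begin{proof}
The set $A_z$ contains $j$ exactly when $z<y_j$. Therefore
\[\Phi(A)-\Phi(A\setminus\{j\})=(1-u_j)\int_0^{y_j}u^{A_z\setminus\{j\}}\,dz,\]
which gives (\ref{eqn_lipschitz}). Multiplying by $q_j$ gives the equality in (\ref{eqn_average}). The two inequalities hold because $A\supseteq A_z\supseteq\{l\in A:y_l\geq y_j\}$ for $z<y_j$.
\end{proof}

\subsection{Proving Feasibility}

By (\ref{eqn_lipschitz}), the heights $y_l=\beta_l/(1-u_l)$ ensure that the adversary never raises $\Phi$ by more than it pays. It remains to choose $u$ so that $\delta(D,i)\geq1/N$, and by (\ref{eqn_average}) the following lemma is enough.

\begin{lemma}[Feasibility]\label{lem_feasible}
There exists $u\in(0,1/2]^k$ such that, with $y_l=\beta_l/(1-u_l)$, every $D\subseteq[k]$ satisfies
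\begin{equation}\label{eqn_feasible}
u^D\geq\frac1N+\sum_{j\notin D}u_j\,u^{\{l\in D:\ y_l\geq y_j\}}.
\end{equation}
\end{lemma}

If $u=\sigma$ happens to give $y_1\leq\cdots\leq y_k$, this follows at once from Lemma \ref{lem_identity}. That can fail when some weights are close, so in general we take a geometric mean of rearrangements of $\sigma$.

\begin{proof}
For a permutation $\pi$ of $[k]$, write $\sigma_\pi=(\sigma_{\pi(1)},\ldots,\sigma_{\pi(k)})$. For a probability distribution $\mu$ on the permutations, let
\[x_l=\sum_\pi\mu(\pi)\ln c_{\pi(l)},\qquad u_l=e^{-x_l}=\prod_\pi\sigma_{\pi(l)}^{\mu(\pi)}\in(0,1/2].\]
Choose $\mu$, by compactness, to maximize $G(x)=\sum_l\beta_l\ln(e^{x_l}-1)$. This objective is chosen so that $\partial G/\partial x_l=\beta_l/(1-u_l)=y_l$.

Suppose that $\mu(\pi)>0$ and $\pi(l)>\pi(j)$. Move a small mass $\varepsilon$ from $\pi$ to the permutation obtained by exchanging the values $\pi(l)$ and $\pi(j)$. This raises $x_j$ and lowers $x_l$ by $\varepsilon d$, where $d=\ln(c_{\pi(l)}/c_{\pi(j)})>0$. The derivative of $G$ at $\varepsilon=0$ is $d(y_j-y_l)$, and it cannot be positive. Thus
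\begin{equation}\label{eqn_sorted}
\mu(\pi)>0\ \text{ and }\ \pi(l)>\pi(j)\quad\Longrightarrow\quad y_l\geq y_j.
\end{equation}

Now fix $D$ and the sets $B_j=\{l\in D:y_l\geq y_j\}$, and consider the following function of a positive vector $v$:
\[F(v)=\frac1{v^D}\Bigl(\frac1N+\sum_{j\notin D}v_j\,v^{B_j}\Bigr).\]
If $\mu(\pi)>0$, then $B_j\supseteq\{l\in D:\pi(l)>\pi(j)\}$ by (\ref{eqn_sorted}). Lemma \ref{lem_identity}, applied to the set $\pi(D)$, therefore gives $F(\sigma_\pi)\leq1$. The function $F$ is a positive combination of monomials with integer exponents. By the weighted AM--GM inequality, each such monomial $m$ satisfies
\[m(u)=\prod_\pi m(\sigma_\pi)^{\mu(\pi)}\leq\sum_\pi\mu(\pi)\,m(\sigma_\pi).\]
Hence $F(u)\leq\sum_\pi\mu(\pi)F(\sigma_\pi)\leq1$, which is (\ref{eqn_feasible}).
\end{proof}

\subsection{Proof of Theorem \ref{thm_ub}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_ub}}]
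Take $u$ and $y$ from Lemma \ref{lem_feasible}. Then $q_j=u_j/\beta_j$, and the algorithm is $p_j=q_j/Q$.

By (\ref{eqn_lipschitz}), a move of the adversary's server $j$ raises $\Phi$ by at most its cost $\beta_j$. On a covered request, the algorithm pays nothing and does not change the state. On an uncovered request, its expected cost is
\[\sum_jp_j\beta_j=\frac1Q\sum_ju_j\leq\frac{\alpha_k}{NQ},\]
by (\ref{eqn_feasible}) with $D=\emptyset$. Its move lowers $\Phi$ by at least $1/(NQ)$ in expectation, since (\ref{eqn_average}) and (\ref{eqn_feasible}) give
\[\delta(D,i)\geq u^D-\sum_{j\notin D}u_j\,u^{\{l\in D:\ y_l\geq y_j\}}\geq\frac1N.\]
So the algorithm's expected cost in each step is at most $\alpha_k$ times the expected decrease that it causes in $\Phi$. As $\Phi$ starts at $0$ and is nonnegative, summing over all moves gives $\E[\ALG]\leq\alpha_k\,\E[\ADV]$.
\end{proof}

\begin{remark}
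If $\beta_{j+1}\geq\frac43\beta_j$ for all $j$, then $u=\sigma$ gives nondecreasing heights. We may then take $p_j\propto1/(c_j\beta_j)$, which is the algorithm of \cite{CV13}. For closer weights, our distribution can differ from theirs.
\end{remark}

The same argument recovers the bound of \cite{CV13} for the Harmonic algorithm, $p_j\propto1/\beta_j$.

\begin{corollary}
Let $p$ have positive entries, and let $W=\sum_jp_j\beta_j$. Then the algorithm $p$ is $NW/(2\min_jp_j\beta_j)$-competitive. In particular, the ratio of Harmonic is at most $kN/2\leq k\alpha_k$.
\end{corollary}

\begin{proof}
The proof of Lemma \ref{lem_feasible} uses only that $G$ is smooth with $\partial G/\partial x_l=y_l$. Taking $G=\sum_l\ln(1-e^{-x_l})/p_l$ instead, we obtain (\ref{eqn_feasible}) with $y_l=u_l/((1-u_l)p_l)$, so that $q=p$ and $Q=1$. An uncovered request costs the algorithm $W$ and lowers $\Phi$ by at least $1/N$, both in expectation. A move of the adversary's server $j$ raises $\Phi$ by at most $u_j/p_j\leq\beta_j/(2p_j\beta_j)$. Sum as before.
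\end{proof}

\section{Proof of the Lower Bound}

Let $\beta_j=r^{j-1}$ with $r>1$. Fix a memoryless algorithm $p$, and let $W=\sum_jp_j\beta_j$.

\subsection{Constructing Adversaries}

We use the adversaries $\mathcal{A}_1,\ldots,\mathcal{A}_k$ of \cite{CV13}. Call a point \emph{free} if it holds no server of either player. A free point always exists, as the space has at least $2k+1$ points. The adversary $\mathcal{A}_t$ plays $n$ rounds of the following form.
\begin{enumerate}
\item If $D=\emptyset$, move server $t$ to a free point, so that $D=\{t\}$.
\item Request $a_i$, where $i=\min D$.
\item If the algorithm answers with a server $j>i$, move server $i$ to a free point.
\end{enumerate}
Let $M$ be the number of moves made in step 1. Below, $O(1)$ denotes a quantity bounded independently of $n$.

\begin{lemma}\label{lem_adversary}
Against $\mathcal{A}_t$, the points $a_1,\ldots,a_k$ stay distinct, every request is uncovered, and step 3 does not change the state. If the algorithm is $\rho$-competitive and $\E[M]\leq\lambda n+O(1)$, then
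\begin{equation}\label{eqn_rate}
\frac1\rho-\frac1r\leq\frac{\lambda\beta_t}{W}.
\end{equation}
\end{lemma}

\begin{proof}
The adversary moves only to free points, so the points $a_l$ stay distinct. We claim that $s_j\neq a_l$ for all $l<j$ whenever a request is made. This holds initially, and moves to free points preserve it. The algorithm's move of server $j$ to $a_i$ can break it only for the pair $i<j$, and step 3 repairs that.

Consequently, no server $j>i$ of the algorithm covers the request $a_i$. Server $i$ does not cover it because $i\in D$. A server $j<i$ does not cover it because $s_j=a_j\neq a_i$. Also, $i\in D$ both before and after a move in step 3, so this step leaves the state unchanged.

It follows that $\E[\ALG]=nW$. A move in step 3 costs $\beta_i\leq\beta_j/r$, where $\beta_j$ is what the algorithm has just paid. Hence $\E[\ADV]\leq\beta_t\E[M]+nW/r$, and competitiveness gives $nW\leq\rho(\lambda\beta_t+W/r)n+O(1)$. Divide by $\rho nW$ and let $n\to\infty$.
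\end{proof}

\subsection{Proof of Theorem \ref{thm_lb}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_lb}}]
Let $r>2\alpha_k^2$ and $\varepsilon=2\alpha_k^2/r<1$. Suppose that $p$ is $\rho$-competitive with $\rho<\alpha_k$. We apply Lemma \ref{lem_adversary} with two different bounds on $\E[M]$.

Between two moves of $\mathcal{A}_t$ in step 1, the algorithm must move its server $t$. Thus $\E[M]\leq p_tn+1$, and (\ref{eqn_rate}) gives
\[\frac{p_t\beta_t}{W}\geq\frac1\rho-\frac1r\geq\frac1{2\alpha_k}\qquad\text{for every }t.\]
So all the probabilities are positive. Moreover, $p_j\beta_j\leq W\leq2\alpha_kp_l\beta_l$, which implies $p_j/p_l\leq2\alpha_k/r$ for $l<j$.

Now use the potential (\ref{eqn_phi}) with $u=\sigma$ and $y_j=1/((c_j-1)p_j)$. Then $q=p$, $Q=1$ and $\Phi(\{t\})=\sigma_t/p_t$. Since $1\leq c_j-1\leq\alpha_k$ for all $j$, the heights are well separated:
\[y_l\leq\varepsilon y_j\qquad\text{for }l<j.\]
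Let $D\neq\emptyset$ and $i=\min D$. Server $i$ has the smallest height in $D$, so $\I_i(D)=\sigma^D$ by (\ref{eqn_average}). For $j\notin D$ and $\varepsilon y_j\leq z<y_j$, we have $(D\cup\{j\})_z=\{j\}\cup\{l\in D:l>j\}$. The integral in (\ref{eqn_average}) therefore gives
\[\I_j(D\cup\{j\})\geq(1-\varepsilon)\,\sigma_j\,\sigma^{\{l\in D:\ l>j\}}.\]
Summing over $j\notin D$ with Lemma \ref{lem_identity}, we obtain
\[\delta(D,i)\leq\sigma^D-(1-\varepsilon)\Bigl(\sigma^D-\frac1N\Bigr)\leq\frac1N+\varepsilon.\]

The adversary's servers are at distinct points, so each move of the algorithm lowers $\Phi$ by exactly $\delta(D,i)$ in expectation. Each move in step 1 raises $\Phi$ by $\sigma_t/p_t$, and step 3 does not affect it. As $\Phi$ is bounded,
\[\frac{\sigma_t}{p_t}\,\E[M]\leq\Bigl(\frac1N+\varepsilon\Bigr)n+O(1).\]
With this bound, (\ref{eqn_rate}) reads
\[\Bigl(\frac1\rho-\frac1r\Bigr)\sigma_t\leq\Bigl(\frac1N+\varepsilon\Bigr)\frac{p_t\beta_t}{W}.\]
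Sum over $t$, using $\sum_t\sigma_t=\alpha_k/N$ and $\sum_tp_t\beta_t=W$. The result is
\[\frac1\rho\leq\frac{1+N\varepsilon}{\alpha_k}+\frac1r=\frac1{\alpha_k}+\frac{2N\alpha_k+1}{r}.\]
Since $\rho<\alpha_k$, this is false once $r$ exceeds a threshold that depends only on $k$ and $\rho$. For such $r$, no distribution $p$ is $\rho$-competitive.
\end{proof}

\section{Concluding Remarks}

The upper bound uses the server problem only through the transitions listed in Section \ref{sec_potential}. The same transitions occur in the generalized $k$-server problem on weighted uniform spaces, where a request names one point for each server and any one server may go to its point. In case 3, the exception then occurs when $a_j$ is the point named for server $j$. Our proof therefore also gives the ratio $\alpha_k$ for that problem, a result of \cite{CV20}.

The implicit potential of \cite{CV13} carries more information than ours, since it gives exact expected hitting times for each fixed $p$. We do not compute these, and the optimal worst-case ratio does not require them. It would be interesting to know whether an expected maximum can also serve as a potential when memoryless algorithms are studied on weighted stars, a question raised in \cite{CV13}.

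\end{document}
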